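\documentclass[twocolumn,floatfix,amsmath,amssymb,prl]{revtex4}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sy}{{\cal S}}

\begin{document}

\title{Fidelity per site as a complete invariant:
a Wigner theorem for matrix product states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the fidelity per site determines a generic family of
translation-invariant matrix product states. Suppose a family of bond
dimension $D$ obeys no polynomial constraint below a fixed degree. Then
any family with the same fidelity per site has bond dimension at least
$D$. If it has bond dimension $D$, the two differ by a single on-site
isometry, possibly combined with complex conjugation and reflection.
Entanglement spectra, majorization relations, correlation lengths and
renormalization group fixed points are thus fixed by the fidelity. The
result covers every open set of states, almost every sufficiently large
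finite set, and a dense set of analytic paths. Two solvable chains show
that genericity cannot be omitted.
\end{abstract}

\maketitle

Quantum phase transitions (QPTs)~\cite{sachdev} can be studied without
an order parameter, by asking how the ground state changes with a
control parameter $\lambda$. One approach follows the entanglement of a
single state~\cite{entanglement}, including the majorization of its
entanglement spectrum along renormalization group (RG)
flows~\cite{majorization}. Another compares two states through their
overlap~\cite{zanardi}. The overlap decays exponentially with the system
size, and its decay factor $d(\lambda,\lambda')$, the fidelity per site,
survives the thermodynamic limit~\cite{zb}.

Zhou~\cite{zhou} set the two approaches against each other. From three
solvable chains he concluded that $d$ keeps information about stable and
unstable fixed points which entanglement can lose. Related and later work
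computed fidelities from tensor networks~\cite{tn}, analyzed their
scaling and renormalization~\cite{scaling}, and treated
subsystems~\cite{hauru} (see~\cite{gu} for a review). These studies go
from the states to the fidelity and its singularities.

The inverse question is how much $d$ determines. To our knowledge it has
not been answered. Wigner's theorem~\cite{wigner} needs the overlaps
themselves, and yields a unitary with no locality property, so it says
nothing about entanglement. The fundamental theorem of matrix product
states (MPS)~\cite{cpsv} treats the single value $d=1$. Classifications
of operations on MPS~\cite{operations} assume a linear map from the
start. There is also an obstruction: quantum circuits and dualities can
preserve $d$ while changing the entanglement.

Here we show that, for generic MPS, this obstruction disappears once the
bond dimension is taken to be minimal. The fidelity per site then fixes
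the states up to on-site and reflection symmetries, and so contains
everything that entanglement does. The formulation is modeled on the
rigidity of generic point configurations with known
distances~\cite{rigidity}. The proof uses determinantal polynomials of
matrix tuples, studied for other purposes in~\cite{pencils}, and the
classical recovery of a matrix from its cycle products~\cite{cycles}.

{\it Generalities.} A tensor is a tuple $A=(A^1,\dots,A^q)$ of complex
$D\times D$ matrices, with $q,D\ge2$. Tensors form a space $V$ of real
dimension $m=2qD^2$. On a ring of $L$ sites,
\begin{equation}
\psi_L(A)=\sum_{s_1,\dots,s_L}\Tr(A^{s_1}\cdots A^{s_L})\,
|s_1\cdots s_L\rangle .
\end{equation}
With $E(A,C)=\sum_sA^s\otimes\bar C^s$, the overlaps are
\begin{equation}
G_L(A,C)=\langle\psi_L(C)|\psi_L(A)\rangle=\Tr E(A,C)^L .
\end{equation}
Let $r(A,C)$ be the spectral radius of $E(A,C)$. The fidelity per site,
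which is the upper limit of the $L$th root of the modulus of the
normalized overlap, is
\begin{equation}
d(A,C)=r(A,C)\big/\sqrt{r(A,A)\,r(C,C)} .
\end{equation}

A tensor is {\it normal} if the products of some fixed length of its
matrices span all matrices. This fails only on a proper algebraic subset
of $V$. A normal MPS is the unique gapped ground state of a local
Hamiltonian~\cite{mps}. We use two standard facts about normal
tensors~\cite{mps,cpsv}.

First, $r(A,A)$ is a simple eigenvalue of $E(A,A)$, and all other
eigenvalues have smaller modulus. The largest of these moduli,
$r(A,A)e^{-1/\xi}$, defines the correlation length $\xi(A)$. The RG step
$E\to E^2$~\cite{rg} halves $\xi$, so stable fixed points have $\xi=0$
and unstable ones are approached with $\xi\to\infty$.

Second, $d(A,C)\le1$, with equality exactly when the bond dimensions
agree and $C^s=cXA^sX^{-1}$ for a number $c$ and an invertible $X$. We
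then write $C\simeq A$.

A {\it symmetry} is a map
\begin{equation}
(\Sy A)^t=\sum_sW_{ts}\tilde A^s ,
\end{equation}
where $W:\C^q\to\C^{q'}$ is an isometry and $\tilde A$ is one of $A$,
$\bar A$, $A^T$, $A^\dagger$. Transposition reflects the chain.
Symmetries preserve $d$, $\xi$, and the entanglement spectra of blocks
and half chains.

A {\it hypersurface} is the zero set of a nonzero real polynomial in the
real and imaginary parts of the entries. A family of tensors is
{\it $\delta$-generic} if it lies in no hypersurface of degree at most
$\delta$. A family may list several tensors for the same state.

Finally, call $A$ {\it regular} if $\det(\mu-\sum_sA^s\otimes Y^s)$ is
an irreducible polynomial in $\mu$ and the entries of the $D\times D$
matrices $Y^s$. Lemma~1 below shows that all tensors outside a proper
algebraic subset are regular.

{\it The connection between fidelity, entanglement and fixed points.}
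Our main result is the following.

{\bf Theorem.} {\it For all $q,D\ge2$ and $q',D'\ge1$ there is an
integer $\delta$ with the following property. Let
$\{A_\lambda\}\subset V$ be a $\delta$-generic family of normal tensors,
with $\lambda$ in any index set. Let $\{B_\lambda\}$ be any family of
normal tensors, of physical dimension $q'$ and bond dimensions at most
$D'$, such that
\begin{equation}
d(B_\lambda,B_{\lambda'})=d(A_\lambda,A_{\lambda'})
\quad\mbox{for all }\lambda,\lambda' .\label{hyp}
\end{equation}

(a) Then $D'\ge D$.

(b) If $D'=D$, there is one symmetry $\Sy$ such that
$B_\lambda\simeq\Sy A_\lambda$ whenever $A_\lambda$ is regular or is a
limit of regular members of the family.

(c) For any $D'$, $\xi(B_\lambda)\ge\xi(A_\lambda)$, except possibly for
$A_\lambda$ on one hypersurface of degree at most $\delta$.}

No continuity of $B_\lambda$ is assumed. We may enlarge $\delta$ so that
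all nonnormal and nonregular tensors lie in a hypersurface of degree at
most $\delta$. Three cases are of particular interest.

(i) Every nonempty open set of normal tensors is $\delta$-generic, and
regular tensors are dense in it. So every map on such a set that
preserves $d$ and does not raise the bond dimension is a symmetry, up to
$\simeq$. This is a Wigner theorem for the infinite chain, with locality
as part of the conclusion.

(ii) If $n\ge\binom{m+\delta}{m}$, almost every $n$-tuple of tensors is
normal, regular and $\delta$-generic, since an interpolation determinant
is then nonzero. Finitely many fidelities therefore suffice. The result
is also stable. Fix such a tuple, and let the $B_i$ range over a compact
semialgebraic set of normal tensors with $D'=D$ and $q'\ge q$. If
(\ref{hyp}) holds up to an error $\varepsilon$, then
\begin{equation}
\min_{\Sy}\max_i\,[1-d(B_i,\Sy A_i)]\le c\,\varepsilon^\alpha
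\end{equation}
for some constants $c,\alpha>0$. This is the \L ojasiewicz
inequality~\cite{bcr}: the left side and the largest error in (\ref{hyp})
are continuous semialgebraic functions, and by (b) the first vanishes
wherever the second does.

(iii) A $\delta$-generic analytic path $A(\lambda)$ is $\delta$-generic
on every subinterval, and is normal and regular except at isolated
points. Such paths are uniformly dense among continuous paths on a
compact interval: move $n$ points into general position and approximate
by a polynomial. Let $B(\lambda)$ be an analytic path of bond dimension
$D$, normal except at isolated points, that satisfies (\ref{hyp}) on some
interval. By (b), $\psi_L(B(\lambda))$ and $\psi_L(\Sy A(\lambda))$ are
linearly dependent on that interval, and by analyticity everywhere. Hence
$B(\lambda)\simeq\Sy A(\lambda)$ wherever both are normal.

Thus the fidelity on an arbitrarily short piece of a generic analytic
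path fixes the entanglement spectrum along the whole path. With it come
the von Neumann entropy, all majorization relations, and the spectral
overlap $d_E$ of~\cite{zhou}. It also fixes $\xi(\lambda)$, and so the
stable and unstable fixed points.

Part (c) applies to realizations of larger bond dimension as well. Any
continuous path with the same $d$ has a diverging correlation length
wherever $A(\lambda)$ does.

The restriction on $D'$ in (b) is needed. On a qubit chain, a layer of
controlled-phase gates between neighbors preserves all overlaps and at
most doubles the bond dimension. It is not a symmetry, since it turns a
product state into the cluster state. So (b) fails for $D'=2D$, and we do
not know what happens for $D<D'<2D$. Our $\delta$ comes from quantifier
elimination and is very large. The theorem establishes uniqueness for
exact MPS; it does not give an efficient reconstruction.

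The proof has three stages. We recover the whole transfer matrix spectrum
from its leading modulus, then the overlaps at every size, and finally
the tensors.

{\it The spectrum behind the fidelity per site.} Put $N=D^2$ and
\begin{align}
P(\mu;A,C)&=\det[\mu-E(A,C)],\\
Q(\mu;A,C)&=\det[\mu-E(A,C)\otimes E(C,A)] .
\end{align}
The eigenvalues of $E(C,A)$ are the complex conjugates of those of
$E(A,C)$. So $r(A,C)^2$ is a root of $Q$ of largest modulus, and the
$L$th powers of the roots sum to $|G_L(A,C)|^2$. In particular $Q$ is
real and symmetric in $A$ and $C$.

Regard the entries of $A,\bar A,C,\bar C$ as independent variables. Let
$\mu_1,\dots,\mu_N$ be the roots of $P(\mu;A,C)$, which are algebraic
functions of $(A,\bar C)$. Let $\nu_1,\dots,\nu_N$ be those of
$P(\mu;C,A)$, which depend on $(\bar A,C)$. Let $K$ be the field
generated by all algebraic functions of $(A,\bar A)$ together with all
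algebraic functions of $(C,\bar C)$.

{\bf Lemma 1.} {\it The regular tensors form a nonempty Zariski-open set.
The $2N$ roots $\mu_i,\nu_j$ are multiplicatively independent, and $Q$ is
irreducible over $K$.}

{\it Proof.} Let $J$ be the $D\times D$ cyclic shift, $T$ a unitary with
$T^D=J$, and $\Pi=|1\rangle\langle1|$. Specialize to
\[
A=(J,\Pi,0,\dots),\qquad \bar C=(T,a\Pi,0,\dots).
\]
The number
$\langle11|(J\otimes T)^n|11\rangle
=\langle1|J^n|1\rangle\langle1|T^n|1\rangle$
is $1$ if $N$ divides $n$ and $0$ otherwise. The vectors
$(J\otimes T)^n|11\rangle$, $0\le n<N$, are thus an orthonormal basis,
which $J\otimes T$ permutes cyclically. Therefore
\begin{equation}
P=\mu^N-a\mu^{N-1}-1 .\label{tri}
\end{equation}
This polynomial is irreducible, so $(J,\Pi,0,\dots)$ is regular.
Reducibility of a homogeneous polynomial of given degree is a
Zariski-closed condition, which proves the first claim.

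The map $\mu\mapsto a=\mu-\mu^{1-N}$ has simple critical points at
$\mu^N=1-N$, with distinct critical values $N\mu/(N-1)$. The Galois group
of (\ref{tri}) over $\C(a)$ is therefore transitive and generated by
transpositions. It is the full symmetric group.

Work in the absolute Galois group of $\C(A,\bar A,C,\bar C)$. Let
$\Gamma_1$ be the subgroup fixing every algebraic function of
$(A,\bar A,C)$. Let $\Gamma_2$ be the subgroup fixing every algebraic
function of $(\bar A,C,\bar C)$. Both are normal, and both fix the
$\nu_j$.

A specialization that keeps the roots distinct can only shrink a Galois
group~\cite{specialization}. So (\ref{tri}) shows that $\Gamma_1$ induces
all permutations of the $\mu_i$. The same holds for $\Gamma_2$, because
$P$ is symmetric in $A$ and $\bar C$.

The commutator subgroup $[\Gamma_1,\Gamma_2]$ lies in
$\Gamma_1\cap\Gamma_2$, so it fixes $K$ and the $\nu_j$. It induces all
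even permutations of the $\mu_i$, and is transitive on them since
$N\ge4$. The same argument applies with $\mu$ and $\nu$ exchanged. Hence
the Galois group over $K$ is transitive on the pairs $(\mu_i,\nu_j)$.

Suppose $\prod_i\mu_i^{k_i}\prod_j\nu_j^{l_j}=1$. An element of
$\Gamma_1$ that transposes $\mu_1$ and $\mu_2$ gives
$(\mu_1/\mu_2)^{k_1-k_2}=1$. The ratio $\mu_1/\mu_2$ is not constant,
since transposing $\mu_2$ and $\mu_3$ would then give $\mu_2=\mu_3$. So
$k_1=k_2$. In the same way all $k_i$ equal some $k$, and all $l_j$ equal
some $l$. The relation becomes
\[
[\det E(A,C)]^k\,[\det E(C,A)]^l=1 .
\]
The two determinants are nonconstant polynomials in disjoint variables,
so $k=l=0$.

In particular, the $N^2$ roots $\mu_i\nu_j$ of $Q$ are distinct. They are
conjugate over $K$, so $Q$ is irreducible. $\square$

{\it From a family to an open set.} Pad each $B_\lambda$ with zeros to
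size $D'$, and call the space of such tuples $V'$. Rescale so that
$r(B_\lambda,B_\lambda)=r(A_\lambda,A_\lambda)$.

For $p=(A,B)$ and $p'=(C,C')$ in $V\times V'$, let $f(p,p')$ be the
resultant in $\mu$ of $Q(\mu;A,C)$ and $Q(\mu;B,C')$. It is a real
polynomial whose degree $e$ depends only on $q,D,q',D'$. By (\ref{hyp}),
it vanishes on all pairs of the points $p_\lambda=(A_\lambda,B_\lambda)$.

Let $Z$ be the common zero set of all real polynomials of degree at most
$e$ that vanish at every $p_\lambda$. Each $f(\cdot,p_\lambda)$ is such a
polynomial. Hence so is $f(p,\cdot)$ for every $p\in Z$, and
\begin{equation}
f=0\quad\mbox{on }Z\times Z .\label{ZZ}
\end{equation}
Let $Z'$ consist of the $(A,B)\in Z$ for which $Q(\mu;A,A)$ does not
divide $Q(\mu;B,B)$.

{\bf Lemma 2.} {\it There is a $\delta$, depending only on $q,D,q',D'$,
such that each of $Z$ and $Z'$ obeys the following alternative. Either it
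projects into a hypersurface of degree at most $\delta$ in $V$, or it
contains the graph of a real-analytic algebraic map $\beta:O\to V'$ on an
open ball $O\subset V$. In the second case, for all $A,C\in O$,}
\begin{equation}
Q(\mu;A,C)\ \mbox{ divides }\ Q(\mu;\beta A,\beta C).\label{div}
\end{equation}

{\it Proof.} Summing squares, we can write $Z$ as the zero set of one
polynomial $h$ of degree at most $2e$. Treat the coefficients of $h$ as
variables. By the Tarski--Seidenberg theorem~\cite{bcr}, membership of
$A$ in the projection of $Z$, or of $Z'$, is decided by the signs of a
fixed finite list of polynomials in $(h,A)$. Let $\delta$ be the sum of
their degrees.

For given $h$, multiply those that do not vanish identically in $A$. Off
the zero set of this product, membership is locally constant. So the
projection either lies in that zero set or contains a ball. In the second
case there is a semialgebraic section over the ball, and it is analytic
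and algebraic on a smaller ball~\cite{bcr}.

The coefficients of $Q(\mu;\beta A,\beta C)$ then lie in $K$. By
(\ref{ZZ}), this polynomial shares a root with $Q(\mu;A,C)$, which is
irreducible over $K$. The remainder on division is therefore the zero
analytic function. $\square$

Now let $\{A_\lambda\}$ be $\delta$-generic. Then $Z$ falls under the
second case, and comparing degrees in (\ref{div}) proves (a).

The set $Z'$ cannot fall under the second case, by (\ref{div}) with
$C=A$. So $Q(\mu;A_\lambda,A_\lambda)$ divides
$Q(\mu;B_\lambda,B_\lambda)$ for $A_\lambda$ off one hypersurface. Both
polynomials have the same leading root $r^2$. Their next largest root
moduli are $r^2e^{-1/\xi(A_\lambda)}$ and $r^2e^{-1/\xi(B_\lambda)}$.
This proves (c).

{\it Recovering the overlaps.} From now on $D'=D$, and $\beta$ is a
section of $Z$. The two polynomials in (\ref{div}) are then equal.
Writing $G'_L(A,C)=G_L(\beta A,\beta C)$, we have $|G'_L|=|G_L|$ for
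every $L$.

{\bf Lemma 3.} {\it After shrinking $O$, possibly conjugating $\beta$,
and multiplying $\beta$ by a phase that depends on $A$, we have
$G'_L=G_L$ for all $L$.}

{\it Proof.} These operations do not change $Q(\mu;\beta A,\beta C)$. Put
$v=\psi_1(A)$ and $v'=\psi_1(\beta A)$. The vectors $v$ fill an open
subset of $\C^q$. Since $|G_1'|=|G_1|$, the assignment
$vv^\dagger\mapsto v'v'^\dagger$ extends to a linear Hilbert--Schmidt
isometry on Hermitian matrices.

The image of $vv^\dagger$ has rank at most one and trace $|v|^2$. These
are polynomial conditions, so they hold for all $v\in\C^q$. We thus have
a map of pure states that preserves transition probabilities. By Wigner's
theorem in its nonbijective form~\cite{wigner}, $v'=e^{i\theta(A)}Wv$ for
a linear or antilinear isometry $W$.

Conjugate $\beta$ if $W$ is antilinear, and shrink $O$ so that $v\ne0$.
The phase is then analytic, and removing it gives $G_1'=G_1$.

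Let $\mu'_k$ and $\nu'_l$ be the eigenvalues of $E(\beta A,\beta C)$ and
$E(\beta C,\beta A)$. We take them in an algebraic closure of the field
of quotients of analytic functions on $O\times O$. The multisets
$\{\mu'_k\nu'_l\}$ and $\{\mu_i\nu_j\}$ coincide.

By Lemma~1, the $\mu_i$ and $\nu_j$ generate a free abelian group. Its
integral group ring is a Laurent polynomial ring, with unique
factorization. Writing $[x]$ for a group element, we have in that ring
\begin{equation}
[\mu_1'\nu_1']\sum_k\Big[\frac{\mu_k'}{\mu_1'}\Big]
\sum_l\Big[\frac{\nu_l'}{\nu_1'}\Big]
=\sum_i[\mu_i]\sum_j[\nu_j] .
\end{equation}
The two sums on the right are irreducible. Neither sum on the left is a
unit, since its coefficients add up to $N>1$. So, for some factor $c$,
either $\{\mu'_k\}=\{c\mu_i\}$ or $\{\mu'_k\}=\{c\nu_j\}$. In the first
case $G_1'=G_1$ gives $c=1$, as required.

In the second case $c=G_1/\bar G_1$, so
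\begin{equation}
G'_2=(G_1/\bar G_1)^2\,\bar G_2 .\label{pole}
\end{equation}
View both sides as functions of $A$, for each $C$. The left side stays in
the finite-dimensional span of the components of $\psi_2(\beta A)$.

On the right, $\bar G_1$ is a linear form in $\bar A$ that vanishes on
traceless tuples. When $\psi_2(C)\neq0$, the polynomial $\bar G_2$ does
not vanish on all of them. Indeed, $A^s=x_s\,{\rm diag}(1,-1,0,\dots)$
gives $\psi_2(A)=2x\otimes x$, and these vectors span the symmetric
two-site states. So the right side of (\ref{pole}), as a rational
function of $(A,\bar A)$, has a pole along $\bar G_1=0$.

As $q\ge2$, this hyperplane takes infinitely many positions when $C$
varies. A finite-dimensional space of rational functions has a common
denominator, so the second case is impossible. $\square$

{\it From overlaps to on-site symmetries.} Equal overlaps give one
isometry for each ring size. We now show that these isometries must be
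local.

{\bf Lemma 4.} {\it Let $O\subset V$ be Zariski dense over $\C$. Let
$\beta:O\to V'$, with $D'=D$, preserve every $G_L$. Then there is an
isometry $W$ such that either $\psi_L(\beta A)=\psi_L(WA)$ for all $A$
and $L$, or $\psi_L(\beta A)=\psi_L(WA^T)$ for all $A$ and $L$.}

{\it Proof.} The assignment $\psi_L(A)\mapsto\psi_L(\beta A)$ extends to
a linear isometry $U_L$ on the span of the $\psi_L(A)$, $A\in O$. By
density, this span contains $\psi_L(A)$ for every $A\in V$.

Step 1: every tensor has an image. The traces of words generate the
conjugation-invariant polynomials on $V'$, and every unital homomorphism
from this algebra to $\C$ is evaluation at a tuple~\cite{procesi}. The
components of the vectors $U_L\psi_L(A)$ obey all polynomial relations
among these traces for $A\in O$, and hence for all $A\in V$. So each
$A\in V$ has an image $B\in V'$ with $\psi_L(B)=U_L\psi_L(A)$ for all
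$L$.

Step 2: small tensors have small images. Define the weight of a tuple as
the total size of the nonzero irreducible diagonal blocks in its block
triangular form. Characters of inequivalent irreducible representations
are linearly independent. So the weight depends only on the sequence
$(\psi_L)_{L\ge1}$, and it is additive when two such sequences are added.

Take a $k\times k$ tuple $A$, padded with zeros, and a nonzero
$1\times1$ tuple $a$. The image of $a$ has weight at least one. The
direct sum of $A$ with $D-k$ copies of $a$ has an image of weight at most
$D$. By linearity of $U_L$, the image of $A$ has weight at most $k$, so
it can be chosen of size $k$.

For $k=1$ this says $U_La^{\otimes L}=(Wa)^{\otimes L}$ with $W=U_1$.
Choose a basis of $\C^{q'}$ in which $W$ is the inclusion of the first
$q$ coordinates. Let $H_k$ be the statement that $U_L\psi_L(C)=\psi_L(C)$
for all $L$ and all $k\times k$ tuples $C$. We have proved $H_1$, and we
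seek $H_D$, possibly after a reflection.

Step 3: consequences of $H_k$. If $B$ is the image of $A$, then $H_k$
and the isometry property give
\begin{equation}
\Tr\Big(\sum_{s\le q}C^s\otimes B^s\Big)^L
=\Tr\Big(\sum_{s\le q}C^s\otimes A^s\Big)^L\label{test}
\end{equation}
for every $k\times k$ tuple $C$. Take $C^1={\rm diag}(z_1,\dots,z_k)$
and, for $s\ge2$, $C^s=\sum_jy_{js}|j\rangle\langle j+1|$, with indices
modulo $k$. The coefficient of $\prod_jz_j^{n_j}y_{js_j}$ on the right is
$L$ times
\begin{equation}
\Tr\big[(A^1)^{n_1}A^{s_1}\cdots(A^1)^{n_k}A^{s_k}\big] .\label{word}
\end{equation}
So these traces agree for $A$ and $B$, for all $n_j\ge0$ and
$2\le s_j\le q$.

It will suffice to show that $B_0=(B^1,\dots,B^q)$ is similar to $A$ or
to $A^T$. Indeed, $\psi_L(B_0)$ is an orthogonal projection of
$\psi_L(B)$. It then has the full norm, and so equals $\psi_L(B)$.

It also suffices to do this for a dense set of $k\times k$ tuples. The
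conditions that $U_L\psi_L(A)=\psi_L(A)$ for all $L$, and that
$U_L\psi_L(A)=\psi_L(A^T)$ for all $L$, each define an algebraic set.
These two sets then cover a vector space, so one of them is the whole
space. If it is the second, we compose every $U_L$ with the reflection.

Step 4: $k=2$. Write $A^s=\alpha_s+\vec a_s\cdot\vec\sigma$ and
$B^s=\alpha'_s+\vec b_s\cdot\vec\sigma$. By $H_1$ and (\ref{test}) with
$L=1,2$, we have $\alpha_s'=\alpha_s$ and
$\vec b_s\cdot\vec b_t=\vec a_s\cdot\vec a_t$ for $s,t\le q$.

For generic $A$ this Gram matrix has rank $\min(q,3)$. Hence
$\vec b_s=R\vec a_s$ for some $R\in O(3,\C)$. Similarities realize
$SO(3,\C)$, and transposition has determinant $-1$. So $B_0$ is similar
to $A$ or $A^T$, and we may assume $H_2$.

Step 5: $k\ge3$. For generic $A$, the matrix $A^1$ has distinct
eigenvalues, and in its eigenbasis all entries of $A^2,\dots,A^q$ are
nonzero. By $H_1$, $B^1$ has the same eigenvalues, so we may take
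$B^1=A^1$ diagonal. Its spectral projectors are polynomials in $A^1$.
Thus $H_2$ and (\ref{word}) give, for $2\le s,t\le q$,
\[
B^s_{ii}=A^s_{ii},\qquad B^s_{ij}B^t_{ji}=A^s_{ij}A^t_{ji}.
\]
It follows that $B^s_{ij}=u_{ij}A^s_{ij}$, where $u_{ij}$ is independent
of $s$, $u_{ii}=1$ and $u_{ij}u_{ji}=1$.

Let $k=3$, and put
\begin{gather*}
\tau=u_{12}u_{23}u_{31},\\
c_s=A^s_{12}A^s_{23}A^s_{31},\qquad c'_s=A^s_{21}A^s_{32}A^s_{13}.
\end{gather*}
The equality $\Tr(B^s)^3=\Tr(A^s)^3$, which follows from $H_1$, reads
\begin{equation}
(\tau-1)(c_s-c_s'/\tau)=0 .
\end{equation}
If $\tau=1$, then $B_0$ is diagonally similar to $A$. Otherwise
$\tau=c'_s/c_s$ for all $s\ge2$. This is impossible for generic $A$ when
$q\ge3$. When $q=2$ it makes $B_0$ diagonally similar to $A^T$. So we may
assume $H_3$.

For $k=D>3$, $H_3$ and (\ref{word}) give $u_{ij}u_{jl}u_{li}=1$ for all
$i,j,l$. Then $u_{ij}=u_{i1}/u_{j1}$, and $B_0$ is similar to $A$. This
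proves $H_D$. $\square$

We can now prove (b). By Lemmas~3 and~4, there is a symmetry $\Sy$ for
which the original section satisfies
\[
\psi_L(\beta C)=e^{iL\theta(C)}\psi_L(\Sy C),\qquad C\in O .
\]
Comparing power sums of roots gives $Q(\mu;B,\beta C)=Q(\mu;B,\Sy C)$ for
every $B\in V'$.

Fix $(A,B)=(A_\lambda,B_\lambda)$ with $A$ regular. By (\ref{ZZ}), the
resultant of $Q(\mu;A,C)$ and $Q(\mu;B,\Sy C)$ vanishes for $C\in O$. It
therefore vanishes identically in $(C,\bar C)$.

By regularity, $P(\mu;A,C)$ and $P(\mu;C,A)$ are irreducible, in the
disjoint variables $\bar C$ and $C$. Each stays irreducible when all
algebraic functions of the other variables are adjoined. So all roots of
$Q(\mu;A,C)$ are conjugate over $\C(C,\bar C)$, and all are roots of
$Q(\mu;B,\Sy C)$. The first monic polynomial thus divides a power of the
second, for every $C$.

Setting $C=A$ gives $r(B,\Sy A)\ge r(A,A)$. With our normalization this
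means $d(B,\Sy A)=1$, so $B\simeq\Sy A$.

Finally, let $A_\lambda$ be a limit of regular members $A_{\lambda_n}$.
By (\ref{hyp}),
\[
d(B_\lambda,\Sy A_{\lambda_n})=d(A_\lambda,A_{\lambda_n})\to1 .
\]
Continuity of the spectral radius gives $B_\lambda\simeq\Sy A_\lambda$.
This completes the proof of the theorem.

{\it Real tensors.} Time-reversal invariant chains are often described by
real tensors, which are not generic in $V$. The theorem also holds for
two real families, with genericity defined inside the space of real
tensors, provided each spectral radius in (\ref{hyp}) is itself an
eigenvalue. For continuous paths of normal tensors this is automatic on
short intervals, because the leading eigenvalue at $\lambda=\lambda'$ is
simple and positive.

To prove this version, replace $Q$ by $P$ throughout and identify barred
with unbarred variables. The commutator argument of Lemma~1 shows that
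$P$ is irreducible over $K$. For $D'=D$, Lemma~2 then gives $G_L'=G_L$
directly, so Lemma~3 is not needed. Lemma~4 applies because a real ball
is Zariski dense over $\C$. The remaining steps are unchanged.

{\it Spin 1/2 chain with three-body interactions.} The first MPS model
in~\cite{zhou}, taken from~\cite{wolf}, has the ground state
\begin{equation}
A^1=\begin{pmatrix}0&0\\1&1\end{pmatrix},\qquad
A^2=\begin{pmatrix}1&g\\0&0\end{pmatrix}.
\end{equation}
It has a QPT at $g=0$, and $\xi=0$ at $g=\pm1$. Here
$P=\mu^2[(\mu-1)^2-gg']$, so for $g,g'>0$
\begin{equation}
d=\frac{1+\sqrt{gg'}}{\sqrt{(1+g)(1+g')}} .
\end{equation}
The product states $(|1\rangle+\sqrt g\,|2\rangle)^{\otimes L}$ have
exactly the same $d$. Yet the model has the entanglement spectrum
$1/2\pm\sqrt g/(1+g)$ and $\xi>0$ for $g\neq1$. So (a), (b) and (c) all
fail without genericity. The reason is that
$\sqrt{gg'}=\sqrt g\sqrt{g'}$: the polynomial $P$ splits over algebraic
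functions of the separate parameters, which Lemma~1 excludes in the
generic case.

An arbitrarily weak deformation removes the ambiguity. Let
$O_1,\dots,O_{16}$ be a basis of $V$ over the reals, and let
$y_1,\dots,y_{16}$ be rationally independent real numbers. Put
\begin{equation}
A_\epsilon(g)=A(g)+\epsilon\,g(g^2-1)\sum_je^{y_jg}O_j .
\end{equation}
This path still passes through the transition point and both stable fixed
points. The functions $e^{y_jg}$ are algebraically independent over
$\C(g)$. For every $\epsilon\ne0$, the path is therefore
$\delta$-generic for all $\delta$. By (iii), its fidelity on any short
interval determines it, among analytic paths of bond dimension two, on
both sides of the transition.

{\it Spin 1 chain with two-body interactions.} The second MPS model
in~\cite{zhou,wolf} has $A=(-\sigma^z,\sigma^-,g\sigma^+)$, and
$P=(\mu+1)^2[(\mu-1)^2-gg']$. It has the same bond dimension as the
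previous model, and the same $d(g,g')$ for all $g,g'$. At $g=\pm1$,
however, it has $\xi=1/\ln2$ rather than $\xi=0$. For special families,
then, $d$ does not locate the points of zero correlation length even when
$D$ is known. The link between $d$ and stable fixed points proposed
in~\cite{zhou} needs a hypothesis such as ours.

The same model shows that the theorem has no converse. Its half-chain
entanglement spectrum is $\{1/2,1/2\}$ for every $g\ne0$, while $d$ and
$\xi$ vary. That spectrum determines neither the fidelity nor the
correlation length, whereas for generic MPS the fidelity determines both
the spectrum and the correlation length.

\begin{thebibliography}{99}

\bibitem{sachdev} S. Sachdev, {\it Quantum Phase Transitions}
(Cambridge University Press, 1999).

\bibitem{entanglement} G. Vidal, J. I. Latorre, E. Rico, and A. Kitaev,
Phys. Rev. Lett. {\bf 90}, 227902 (2003); L. Amico, R. Fazio,
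A. Osterloh, and V. Vedral, Rev. Mod. Phys. {\bf 80}, 517 (2008).

\bibitem{majorization} J. I. Latorre, C. A. L\"utken, E. Rico, and
G. Vidal, Phys. Rev. A {\bf 71}, 034301 (2005); R. Or\'us, Phys. Rev. A
{\bf 71}, 052327 (2005).

\bibitem{zanardi} P. Zanardi and N. Paunkovi\'c, Phys. Rev. E {\bf 74},
031123 (2006).

\bibitem{zb} H.-Q. Zhou and J. P. Barjaktarevi\v c,
arXiv:cond-mat/0701608.

\bibitem{zhou} H.-Q. Zhou, arXiv:0704.2945.

\bibitem{tn} M. Cozzini, R. Ionicioiu, and P. Zanardi, Phys. Rev. B
{\bf 76}, 104420 (2007); H.-Q. Zhou, R. Or\'us, and G. Vidal, Phys. Rev.
Lett. {\bf 100}, 080601 (2008).

\bibitem{scaling} M. M. Rams and B. Damski, Phys. Rev. Lett. {\bf 106},
055701 (2011); A. Langari and A. T. Rezakhani, arXiv:1108.3026;
H.-Q. Zhou, Q.-Q. Shi, and Y.-W. Dai, arXiv:1709.09838.

\bibitem{hauru} M. Hauru and G. Vidal, arXiv:1807.01640.

\bibitem{gu} S.-J. Gu, Int. J. Mod. Phys. B {\bf 24}, 4371 (2010).

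\bibitem{wigner} V. Bargmann, J. Math. Phys. {\bf 5}, 862 (1964);
Gy. P. Geh\'er, arXiv:1407.0527. A map of all pure states of one Hilbert
space into those of another that preserves transition probabilities is
induced by a linear or antilinear isometry.

\bibitem{cpsv} J. I. Cirac, D. P\'erez-Garc\'ia, N. Schuch, and
F. Verstraete, Ann. Phys. {\bf 378}, 100 (2017); Rev. Mod. Phys.
{\bf 93}, 045003 (2021).

\bibitem{operations} D. Sauerwein, A. Molnar, J. I. Cirac, and B. Kraus,
arXiv:1901.07448; G. Stucchi, J. I. Cirac, R. Trivedi, and G. Styliaris,
arXiv:2603.19866, Appendix E.

\bibitem{rigidity} R. Connelly, Discrete Comput. Geom. {\bf 33}, 549
(2005); S. J. Gortler, A. D. Healy, and D. P. Thurston, Amer. J. Math.
{\bf 132}, 897 (2010).

\bibitem{pencils} Z. Reichstein and A. Vistoli, arXiv:1602.08623;
J. W. Helton, I. Klep, and J. Vol\v ci\v c, Adv. Math. {\bf 331}, 589
(2018).

\bibitem{cycles} D. J. Hartfiel and R. Loewy, Linear Algebra Appl.
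{\bf 58}, 147 (1984).

\bibitem{mps} M. Fannes, B. Nachtergaele, and R. F. Werner, Commun. Math.
Phys. {\bf 144}, 443 (1992); D. P\'erez-Garc\'ia, F. Verstraete,
M. M. Wolf, and J. I. Cirac, Quantum Inf. Comput. {\bf 7}, 401 (2007).

\bibitem{rg} F. Verstraete, J. I. Cirac, J. I. Latorre, E. Rico, and
M. M. Wolf, Phys. Rev. Lett. {\bf 94}, 140601 (2005).

\bibitem{bcr} J. Bochnak, M. Coste, and M.-F. Roy, {\it Real Algebraic
Geometry} (Springer, 1998). We use that projections of semialgebraic sets
are semialgebraic, that a semialgebraic surjection has a semialgebraic
section, and that a semialgebraic map on a ball is analytic and algebraic
on a dense open subset. The \L ojasiewicz inequality states that if $u,w$
are continuous semialgebraic functions on a compact semialgebraic set,
and $w=0$ implies $u=0$, then $|u|\le c|w|^\alpha$ for some $c,\alpha>0$.

\bibitem{specialization} S. Lang, {\it Algebra}, revised 3rd ed.
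(Springer, 2002), Chap.~VII, Sec.~2. If a monic polynomial over an
integrally closed domain has a separable reduction modulo a prime ideal,
the Galois group of the reduction embeds in the original one as a
permutation group. For $\Gamma_1$ we use the domain $R[\bar C]$, where
$R$ is the ring of all algebraic functions integral over
$\C[A,\bar A,C]$. Any evaluation of $\C[A,\bar A,C]$ extends to $R$.

\bibitem{procesi} M. Artin, J. Algebra {\bf 11}, 532 (1969); C. Procesi,
Adv. Math. {\bf 19}, 306 (1976).

\bibitem{wolf} M. M. Wolf, G. Ortiz, F. Verstraete, and J. I. Cirac,
Phys. Rev. Lett. {\bf 97}, 110403 (2006).

\end{thebibliography}
\end{document}
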